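# Tunnel splitting at excited states of biaxial ferrimagnetic particles: a controlled formula and quantum phase interference in the canted phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunnel splitting of the ground and excited doublets of a biaxial ferrimagnetic particle is obtained directly from its spin Hamiltonian, with an error bound relative to the exponentially small tunneling amplitude. The result holds for any connected bipartite cluster of large spins $S$ and any noncompensation. It covers easy-plane particles and the canted phase in a field of arbitrary direction in the hard–medium plane. For a given doublet the relative error of the reduction to one dimension is $O(BS^{-1/2+\lambda})$ for every $\lambda>0$, where $B$ is the instanton action. On the hard axis, and in the canted phase also on the medium axis, the splitting is shown to vanish exactly near every magnetization step. In the canted phase the asymmetry of the two tunneling paths is proportional to $\sin2\alpha$, where $\alpha$ is the field angle. The oscillation therefore fades as the field leaves the hard axis and returns in full on the medium axis.

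**PACS numbers:** 75.45.+j, 75.50.Gg, 03.65.Sq

## I. Introduction

Coherent tunneling between two degenerate orientations of a nanomagnet splits its levels into doublets, and the splitting is sensitive to the geometric phase of the tunneling paths. Interference of opposite windings removes the splitting for half-integer spin [1] and makes it oscillate with a field along the hard axis [2], as observed in Fe$_8$ [3]. For a single biaxial spin the quenching fields are known exactly [4]. Particles with two sublattices have more degrees of freedom, and their theory rests on effective actions. Oscillations were found in this way for compensated antiferromagnets [5] and for uniaxial rings with a small excess spin [6]. Ivanov and Kireev [7] found that a compensated biaxial particle also oscillates in a strong medium-axis field. Nie, Jin, Liang and Pu [8] and Lü *et al.* [9] treated excited states of an easy-plane ferrimagnet in an oblique field. Both concluded that the oscillation disappears toward the medium axis, but they obtained different periods. In these treatments the fast modes are eliminated approximately, with no bound on what is dropped. This matters because the splitting is exponentially small, while the neglected terms are small only as powers.

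In the present paper we carry out the elimination with such a bound, for all doublets up to a fixed fraction of the barrier height. The main results are Eq. (25), which to our knowledge is the first estimate of this kind for a ferrimagnet, and the explicit splitting (28). They give exact quenching at excited states, the correct period, and the angular law (33) of the canted phase for any noncompensation. The one-dimensional rotor and its WKB splitting are not new [5,6,8,9,10]. We use exponential weights in the manner of Refs. [11]. A reduction to one dimension compatible with such weights was used for magnetic Schrödinger operators in Ref. [12].

## II. Effective Hamiltonian of a biaxial ferrimagnetic particle in a magnetic field

We consider $N\ge2$ spins on a connected bipartite graph with sublattice signs $\sigma_i=\pm1$. With $\hbar=\gamma=1$,

$$
H=\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+\sum_i\left[k_\perp (S_i^z)^2+k_\parallel (S_i^y)^2-h\,(S_i^z\cos\alpha+S_i^y\sin\alpha)\right],\tag{1}
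$$

where $J_{ij}>0$ and $k_\perp>k_\parallel>0$. The case $N=2$ is the model of Ref. [8]. We keep $N$ fixed, take $J_{ij}$ of order one and $S_i$ of order $S\gg1$, and put $S_0=\sum_iS_i$.

Choose axes $X,Y,Z$ with $Y$ along the easy axis, so that $H$ is real in the $S^Z$ basis. Write $H=H_0+H_1$ with

$$
H_0=\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j+\sum_i\left[D(S_i^Z)^2-h_0S_i^Z\right].\tag{2}
$$

We treat two cases together.

- In the *planar case*, $Z=z$, $X=y$, $D=k_\perp$ and $h_0=h\cos\alpha$. Then $H_1$ contains $k_\parallel$ and the medium-axis field.
- In the *canted case*, $Z$ lies along the field, $D=0$ and $h_0=h$. Then $H_1$ is the whole anisotropy energy.

Let $\mu_i$ be the $Z$ projections and $R_i=(S_i^2-\mu_i^2)^{1/2}$. When the sublattices have opposite azimuths, the classical energy of $H_0$ is

$$
\mathcal E(\mu)=\sum_{\langle ij\rangle}J_{ij}(\mu_i\mu_j-R_iR_j)+\sum_i(D\mu_i^2-h_0\mu_i).\tag{3}
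$$

This function is convex, since the Hessian of $\mu_i\mu_j-R_iR_j$ has positive diagonal and determinant $(\mu_i/R_i+\mu_j/R_j)^2$. We assume that its minimum $\mu^*$ has all $R_i>0$ and a positive definite Hessian $\mathcal E''$. The parameters $S_i/S$, $J_{ij}$, $D$, $h_0/S$ range over a compact set on which this holds. The classical ground states of $H_0$ then form a circle, labeled by the azimuth $\phi$, with susceptibility

$$
I=\sum_{i,j}\left[\mathcal E''(\mu^*)^{-1}\right]_{ij}.\tag{4}
$$

On this circle $S_i^X=\sigma_iR_i\cos\phi$. Up to a constant, $H_1$ becomes

$$
V(\phi)=V_0(\cos\phi-b)^2 ,\tag{5}
$$

where, with $k_\alpha=k_\parallel\cos^2\alpha+k_\perp\sin^2\alpha$,

$$
\begin{aligned}
\text{planar:}\quad &V_0=k_\parallel\sum_iR_i^2, && 2V_0b=h\sin\alpha\sum_i\sigma_iR_i,\\
\text{canted:}\quad &V_0=k_\alpha\sum_iR_i^2, && 2V_0b=(k_\perp-k_\parallel)\sin2\alpha\sum_i\sigma_iR_i\mu_i^* .
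\end{aligned}\tag{6}
$$

We put $B=(8IV_0)^{1/2}$, which is the instanton action at $b=0$. We assume $|b|\le b_0<1$. We also assume that the quadratic and linear coefficients of $H_1$ are $O(B^2/S^2)$ and $O(B^2/S)$. In the canted case this means only that $k_\perp/k_\parallel$ is bounded.

Let $\varepsilon_M$ be the lowest level of $H_0$ with total projection $M$, and let $M=n$ minimize it. As $h_0$ grows, $n$ rises in unit steps; see Eq. (13). Let $\mathcal M(h_0)$ be the piecewise linear function that equals $M+\frac12$ at the step $M\to M+1$. Define

$$
\Lambda=S_0-\mathcal M,\qquad \delta=\mathcal M-n,\qquad K=\frac{(p-\delta)^2}{2I}+V(\phi),\tag{7}
$$

where $p=-i\partial_\phi$ acts on periodic functions. Note that $\delta+\Lambda$ is an integer.

The $m$th doublet consists of levels $2m+1$ and $2m+2$, counted from the bottom. Let $\Delta E_m$ be its splitting for $H$, and let $\Delta_m$ and $E_m$ be its splitting and center for $K$. We fix $\lambda,\theta>0$ and require

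$$
E_m\le(1-\theta)V_0(1-|b|)^2,\qquad \eta\equiv(m+1)^9\,B\,S^{-1/2+\lambda}\le1,\tag{8}
$$

with $B$ and $S$ larger than suitable constants. Below, $c$ and $C$ denote positive constants independent of $S$, $B$ and $m$. A quantity is called *negligible* if it is $O(e^{-B}/S)$.

*Levels of $H_0$.* After one sublattice is rotated by $\pi$ about $Z$,

$$
\langle u,H_0u\rangle=\sum_{\langle ij\rangle}\sum_\mu a_{ij}\,|u(\mu+e_i-e_j)-u(\mu)|^2+\sum_\mu U(\mu)|u(\mu)|^2,\tag{9}
$$

where $e_i$ are unit vectors and

$$
a_{ij}=\tfrac12J_{ij}\left[(S_i-\mu_i)(S_i+\mu_i+1)(S_j+\mu_j)(S_j-\mu_j+1)\right]^{1/2}.
$$

Here $U-\mathcal E$ is $O(S)$ near $\mu^*$ and $O(S^{3/2})$ everywhere. Convexity then gives

$$
H_0\ge\mathcal E(\mu^*)+c|\mu-\mu^*|^2-CS.\tag{10}
$$

A Gaussian trial state has energy $\mathcal E(\mu^*)+O(S)$, so $n=M^*+O(\sqrt S)$ with $M^*=\sum_i\mu_i^*$.

In the sector $M$ we use $\mu_2,\dots,\mu_N$ as coordinates and restrict them to the box $|\mu_i-\mu_i^*|\le c_1S$. The resulting matrix $L(M)$ is analytic for complex $|M-M^*|\le c_2S$, where $c_2\ll c_1\ll1$.

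This restriction shifts the low levels of these sectors, and those of $H$, by only $O(e^{-cS})$. To see this, multiply an eigenvector by $e^\Phi$, where $\Phi$ is a small constant $c'$ times the distance from the half-size box. Conjugation by $e^\Phi$ changes the real part of the Hamiltonian by $O(c'^2S^2)$. It does so only where Eq. (10) leaves a margin of order $c_1^2S^2$. The eigenvector is therefore $O(e^{-cS})$ outside the box, and the min–max principle gives the claim.

For real $M$ let $\bar\mu$ minimize $\mathcal E$ at fixed $M$. On the scale $\mu-\bar\mu\sim\sqrt S$, Eq. (9) is a harmonic oscillator with frequencies of order $S$. The harmonic approximation for difference operators [13] shows that the lowest eigenvalue $\varepsilon(M)$ of $L(M)$ is simple, with a gap at least $cS$. The oscillator ground state solves the eigenvalue equation up to $O(\sqrt S)$, by Taylor expansion. Hence

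$$
\varepsilon(M)=S^2e_{\rm cl}(M/S)+S\,e_{\rm zp}(M/S)+O(\sqrt S).\tag{11}
$$

The classical and zero-point energies $e_{\rm cl}$, $e_{\rm zp}$ are analytic functions, and $e_{\rm cl}''(M^*/S)=1/I$. Since the graph is connected, Eq. (9) also gives

$$
\mathcal N\equiv L(M)-\varepsilon(M)+S\ \ge\ c\left(S^2\nabla^\dagger\nabla+|\mu-\bar\mu|^2+S\right),\tag{12}
$$

where $\nabla$ is the lattice gradient.

*Continuation in $M$.* Write $L(M+\xi)=L(M)+\xi Se_{\rm cl}'+T(\xi)$. In $T$ the coefficients $a_{ij}$ change by $O(S|\xi|)$, and $U$ changes by $O\big(|\xi|(|\mu-\bar\mu|+|\xi|+1)\big)$. By Eq. (12),

$$
\|\mathcal N^{-1/2}T(\xi)\,\mathcal N^{-1/2}\|\le C|\xi|/\sqrt S\qquad(|\xi|\le\sqrt S).
$$

For $|\xi|\le c\sqrt S$ the resolvent series therefore converges on a circle of radius of order $S$ about $\varepsilon(M)+\xi Se'_{\rm cl}$. The enclosed eigenvalue $\varepsilon(M+\xi)$ and its projection $\Pi(\xi)$ are analytic, and $\|\mathcal N^{1/2}\Pi(\xi)\|\le C\sqrt S$.

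The remainder in Eq. (11) is thus analytic and $O(S)$ in this disk, and it is $O(\sqrt S)$ on the real diameter. In each half-disk the harmonic measure of the arc is $O(|\xi|/\sqrt S)$. By the two-constants theorem the remainder is $O(\sqrt S)$ for all $|\xi|\le\sqrt S/\ln S$. Cauchy's estimate now gives

$$
\varepsilon''(M+\xi)=e_{\rm cl}''(M/S)+O\!\left(S^{-1/2}\ln^2S\right),\qquad|\xi|\le\frac{\sqrt S}{2\ln S}.\tag{13}
$$

Together with Eq. (10), this yields $\varepsilon_{n+j}-\varepsilon_n\ge cj^2-C$ for all $j$. With the definition of $\mathcal M$ it also yields

$$
\varepsilon(n+\xi)=\text{const}+\frac{(\xi-\delta)^2}{2I}+O\!\left((1+|\xi|)^2S^{-1/2}\ln^2S\right).\tag{14}
$$

Now take $M=n$, let $v_0$ be the normalized ground vector of $L(n)$, and put

$$
v(\xi)=\frac{\Pi(\xi)v_0}{[v_0^T\Pi(\xi)v_0]^{1/2}} .
$$

This vector is analytic and bounded, and $v^Tv=1$. By Cauchy's estimate and Eq. (12),

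$$
\|v'\|,\ \|\nabla v\|\le C/\sqrt S,\qquad \big\|\,|\mu-\bar\mu|\,v\big\|\le C\sqrt S .
$$

Each spin operator therefore acts on $v$ as its classical value, up to $O(\sqrt S)$. Let $H_1^{(k)}(\xi)$ be the block of $H_1$ that raises $M=n+\xi$ by $k$, where $|k|\le2$, and let $V_k$ be the Fourier coefficients of $V$. Dropping the same constant as in Eq. (5), we have

$$
H_1^{(k)}(\xi)\,v(\xi)=V_k\,v(\xi+k)+O(B^2/\sqrt S).\tag{15}
$$

*Restriction of $M$.* Put $j=M-n$ and $w=\lceil10B\ln S\rceil$. Consider any Hermitian operator $\mathcal A=\mathcal A_0+\mathcal A_1$ such that $\mathcal A_0$ is diagonal in $j$ and

$$
\mathcal A_0\ge cj^2-C,\qquad\|(\mathcal A_1)_{jj'}\|\le CB^2e^{-2|j-j'|}.\tag{16}
$$

Let $u$ be a normalized eigenvector with eigenvalue $O(B^2)$, and put $\tilde u=e^{\min(|j|,w)}u$. The conjugated $\mathcal A_1$ still has norm $O(B^2)$. Hence $\langle\tilde u,(cj^2-CB^2)\tilde u\rangle\le0$, which gives $\|\tilde u\|\le e^{CB}$. The part of $u$ with $|j|\ge w$ is then at most $e^{CB-w}$.

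Restricting $\mathcal A$ to any interval containing $[-w,w]$ thus changes these eigenvalues negligibly. We apply this first to $H-\varepsilon_n$, with the interval $|j|\le4w$.

*Elimination of the fast modes.* Let $P$ project on the states $v(j)$ and put $Q=1-P$. For $E=\varepsilon_n+O(B^2)$ we have $Q(H-E)Q\ge cS$. The $i$th level $E$ of $H$ is therefore the $i$th eigenvalue of

$$
F(E)=PHP-PH_1Q\,[Q(H-E)Q]^{-1}QH_1P.\tag{17}
$$

Since $\|dF/dE\|=O(B^4/S^2)$, freezing $E$ at the lower level of the doublet changes the splitting only by a factor $1+O(B^4/S^2)$.

Expand the inverse in powers of $H_1$. A term with $l\ge2$ factors $H_1$ contains $l-1$ reduced resolvents $[L(n+\xi)-E]^{-1}[1-\Pi(\xi)]$. These are analytic and $O(1/S)$ for $|\xi|\le6w$. By Eq. (15) the two outer factors are $O(B^2/\sqrt S)$. The term is therefore bounded by $CB^4S^{-2}(CB^2/S)^{l-2}$, and it changes $j$ by at most $2l$.

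Terms with $l>w$ are negligible. The others do not reach the boundary $|j|=4w$ if they start at $|j|\le w$. Using Eqs. (14) and (15), and dropping a constant and negligible terms, we obtain for $|j|,|j+k|\le w$

$$
F_{j+k,j}=K_{j+k,j}+f_k(j),\qquad \sum_ke^{2|k|}\sup_{|\xi|\le3w}|f_k(\xi)|\le\frac{Cw^2\ln^2S}{\sqrt S}.\tag{18}
$$

The $f_k$ are analytic in this disk and real on the real axis.

Analyticity in $j$ means that the correction has short range in $\phi$. To use this, let $\chi(p)$ be the indicator of $[-2w,2w]$ convolved with the normalized kernel $\propto\exp[-\cosh(p/2B)]$. Put $y(p)=\int_0^p\chi$. In the strip $|\mathrm{Im}\,p|\le2B$ we have $|y|\le3w$, and $\int|\chi|\,dp\le Cw$ along horizontal lines. On $[-w,w]$ we have $\chi=1$ and $y=p$ up to $O(e^{-S})$. Define $K_1$ as the Hermitian part of

$$
\sum_ke^{ik\phi}\,\chi(p)\,f_k(y(p)).
$$

Both $F$ and $K+K_1$ obey Eq. (16), and they agree on $|j|\le w$ up to negligible terms. Consequently

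$$
\Delta E_m=\left[1+O(B^4/S^2)\right]\Delta_m[K+K_1]+O(e^{-B}/S),\tag{19}
$$

where $\Delta_m[K+K_1]$ is the splitting for $K+K_1$.

Finally, write $\chi(p)f_k(y(p))$ as a superposition of translations $\phi\to\phi+x$. Shifting the Fourier integral to $\mathrm{Im}\,p=\pm2B$ bounds their weight by $Cw\sup|f_k|\,e^{-2B|x|}$. For every real periodic $\Phi$ with $|\Phi'|\le B$ it follows that

$$
\|e^{\Phi}K_1e^{-\Phi}\|\le\kappa B,\qquad \kappa=CB\,S^{-1/2}\ln^5S.\tag{20}
$$

## III. Tunnel splitting at excited states

The potential (5) has wells at $\phi=\pm\arccos b$. In the range (8) the doublets of $K$ are exponentially narrow, and their spacing is of order $B$. Thus $E_m$ is of order $qB$, where $q=m+1$. The actions under the barriers at $\phi=0$ and $\phi=\pi$ are

$$
W_\pm(E)=\int_{\text{barrier}}\sqrt{2I(V-E)}\,d\phi,\qquad W=\min_\pm W_\pm(E_m)\le B.\tag{21}
$$

We now show that $K_1$ changes the splitting by a small fraction of $Be^{-W}$.

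Let $\Gamma$ be the circle of radius $\rho=c_0B$ about $E_m$, with $c_0$ small, and put $E_*=E_m+2\rho$. The set $A=\{V\le E_*\}$ consists of two arcs $A_L$ and $A_R$. In the metric $[2I(V-E_*)_+]^{1/2}|d\phi|$ their distance is $d=\min_\pm W_\pm(E_*)$, which is at least $cB$. Since $|dW_\pm/dE|\le CB^{-1}\ln B$, we can choose $c_0$ so that

$$
e^{-d}\le S^{\lambda/2}e^{-W}.\tag{22}
$$

Let $\Phi$ be the distance from $A_L$, cut off at the value $d$. Then $\Phi=0$ on $A_L$, $\Phi=d$ on $A_R$, and $|\Phi'|\le B$.

We first fill the wells. For $\zeta\in\Gamma$ put $\tilde G=(K+E_*1_A-\zeta)^{-1}$. Since

$$
\mathrm{Re}\;e^{\pm\Phi}(K+E_*1_A-\zeta)e^{\mp\Phi}\ \ge\ V+E_*1_A-\frac{\Phi'^2}{2I}-\mathrm{Re}\,\zeta\ \ge\ \rho,
$$

we have $\|e^{\pm\Phi}\tilde Ge^{\mp\Phi}\|\le1/\rho$. The true resolvent $G=(K-\zeta)^{-1}$ satisfies

$$
G=\tilde G+E_*\tilde G1_A\,\mathsf X\,1_A\tilde G,\qquad \mathsf X=(1-\mathsf T)^{-1}=1+E_*1_AG1_A,
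$$

where $\mathsf T=E_*1_A\tilde G1_A$ and $\mathsf X$ act on $L^2(A)$.

We have $\|\mathsf X\|\le Cq$, and the blocks of $\mathsf T$ between $A_L$ and $A_R$ are $O(qe^{-d})$. With $\Sigma=1_{A_R}-1_{A_L}$, the identity $[\Sigma,\mathsf X]=\mathsf X[\Sigma,\mathsf T]\mathsf X$ shows that the corresponding blocks of $\mathsf X$ are $O(q^3e^{-d})$. This gives the first bound below. The second follows from Eq. (20) and the resolvent series, which converges because $q^4\kappa\ll1$:

$$
\|e^\Phi Ge^{-\Phi}\|\le\frac{Cq^4}{B},\qquad \left\|e^\Phi\left[(K+K_1-\zeta)^{-1}-G\right]e^{-\Phi}\right\|\le\frac{Cq^8\kappa}{B}.\tag{23}
$$

Both $K$ and $K+K_1$ are real matrices in $j$. They therefore commute with the map $\psi(\phi)\to\overline{\psi(-\phi)}$, which exchanges the wells. A normalized doublet state $\psi$ of $K$ with energy $E$ has $\langle V\rangle\le E$. Its weight in $A$ is thus at least $1-E/E_*\ge c/q$, and we may suppose that at least half of it lies in $A_L$. Let $u_L$ be $1_{A_L}\psi$, normalized, and let $u_R$ be its mirror image.

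For $\mathcal K=K$ or $K+K_1$, with doublet projection $\Pi$, define

$$
\begin{aligned}
\gamma_0&=\langle u_L,\Pi u_L\rangle, &\beta_0&=\langle u_L,(\mathcal K-E_m)\Pi u_L\rangle,\\
\gamma_1&=\langle u_R,\Pi u_L\rangle, &\beta_1&=\langle u_R,(\mathcal K-E_m)\Pi u_L\rangle .
\end{aligned}
$$

By the mirror symmetry $u_R$ has the same diagonal elements as $u_L$. The doublet energies $E_m+x$ thus solve $(\beta_0-x\gamma_0)^2=|\beta_1-x\gamma_1|^2$. Their difference is

$$
\frac{2\left[|\tau|^2-(\mathrm{Im}\,\tau\bar\nu)^2\right]^{1/2}}{1-|\nu|^2},\qquad \nu=\frac{\gamma_1}{\gamma_0},\quad\tau=\frac{\beta_1-\nu\beta_0}{\gamma_0}.\tag{24}
$$

All four quantities are integrals of the resolvent over $\Gamma$. We have $\gamma_0\ge c/q$ and $|\beta_0|\le CB\gamma_0$. By Eq. (23), $\gamma_1$ and $\beta_1/B$ are $O(q^4e^{-d})$, so $|\nu|\le\frac12$.

Adding $K_1$ changes $\gamma_0$ and $\beta_0/B$ by $O(\kappa)$. It changes $\gamma_1$ and $\beta_1/B$ by $O(q^8\kappa e^{-d})$. Hence $\nu$ and $\tau/B$ change by $O(q^9\kappa e^{-d})$. Expression (24) is Lipschitz in these variables, so the splitting changes by $O(q^9\kappa Be^{-d})$. With Eqs. (19), (20) and (22) we arrive at

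$$
\boxed{\ |\Delta E_m-\Delta_m|\le C\,\eta\,B\,e^{-W}\ }\tag{25}
$$

for every doublet satisfying Eq. (8). The amplitude of the splitting is itself of order $Be^{-W}$, so $\eta$ is a relative error. It tends to zero for fixed $m$ when $B\le S^{1/2-2\lambda}$. Since $m\le CB$, it tends to zero for all doublets in the range (8) at once when $B\le S^{1/20-\lambda}$.

It remains to insert the one-dimensional result. We quote the standard WKB splitting of a symmetric double well with barrier action $W_\pm$ [14]. As $B\to\infty$,

$$
2t_\pm=\frac{g_m\omega_m}{\pi}e^{-W_\pm(E_m)}\,[1+o(1)],\qquad g_m=\frac{\sqrt{2\pi}}{m!}\left(\frac{m+1/2}{e}\right)^{m+1/2},\tag{26}
$$

where $\omega_m$ is the classical frequency in one well at energy $E_m$.

Let $\psi_e$ and $\psi_o$ be the even and odd solutions of $-\psi''/2I+V\psi=E\psi$, with unit Wronskian. The Floquet condition for $K$ is [15]

$$
\sin^2(\pi\Lambda)\,\psi_e\psi_o'+\cos^2(\pi\Lambda)\,\psi_e'\psi_o=0\quad\text{at }\phi=\pi .
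$$

The four factors vanish at the levels of a single well with Neumann or Dirichlet conditions at the barrier tops. Such a condition lowers or raises the level by $t_\pm$. With $x$ measured from the center, the two products are proportional to $x^2-(t_+-t_-)^2$ and $x^2-(t_++t_-)^2$. The Wronskian makes their coefficients equal to leading order. This gives the familiar result $\Delta_m\simeq2|t_+e^{i\pi\Lambda}+t_-e^{-i\pi\Lambda}|$; see Refs. [9,10].

The two actions differ by a residue. With $u=\cos\phi$, they equal $B\int|f|\,du$ over the two cuts of

$$
f(u)=\left[\frac{(u-b)^2-E/V_0}{u^2-1}\right]^{1/2}=1-\frac bu+\dots
$$

On the upper side, $f=-i|f|$ on the right cut and $f=+i|f|$ on the left one. Integration around a large circle gives, at every energy below both barriers,

$$
W_--W_+=\pi bB.\tag{27}
$$

We thus obtain the tunnel splitting of the Hamiltonian (1),

$$
\boxed{\ \Delta E_m=\frac{g_m\omega_m}{\pi}\,e^{-(W_++W_-)/2}\,\big[2\cosh(\pi bB)+2\cos(2\pi\Lambda)\big]^{1/2}\ }\tag{28}
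$$

with an error $[O(\eta)+o(1)]\,Be^{-W}$. The term $o(1)$ is the usual WKB error as $B\to\infty$.

For fixed $m$ put $\omega=(B/2I)\sqrt{1-b^2}$ and $\mathcal F=4B(1-b^2)^{3/2}$. Then $E_m\simeq(m+\frac12)\omega$, and the actions expand as

$$
\frac{W_++W_-}{2}=B\left(\sqrt{1-b^2}+b\arcsin b\right)-\left(m+\tfrac12\right)\ln\frac{e\mathcal F}{m+1/2}+o(1).
$$

Equation (28) becomes

$$
\Delta E_m\simeq\frac{2\omega\,\mathcal F^{m+1/2}}{\sqrt\pi\,m!}\,e^{-B(\sqrt{1-b^2}+b\arcsin b)}\,\big[\cosh(\pi bB)+\cos(2\pi\Lambda)\big]^{1/2}.\tag{29}
$$

This has the form found in Ref. [8] for low levels, but with $I$, $b$ and $\Lambda$ given by Eqs. (4), (6) and (7). The finite-energy formula of Ref. [8] contains an additional phase from real-time paths in the wells and lacks the factor $g_m$. Equation (28) shows that no such phase occurs.

## IV. Quantum phase interference for a field along a principal axis

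Let $\alpha=0$ in either case, or $\alpha=\pi/2$ in the canted case. Then $b=0$, and $H$ conserves the parity $(-1)^{S_0-M}$. Every step of Sec. II respects this parity, so Eq. (19) holds with its sign for the difference of the even and odd levels.

The two parity sectors of $K$ are Bloch problems of period $\pi$ with discriminants $\pm2\cos\pi\Lambda$. They cross exactly at half-integer $\Lambda$, and

$$
\Delta_m=\frac{2g_m\omega_m}{\pi}e^{-W}|\cos\pi\Lambda|\,[1+o(1)].\tag{30}
$$

At integer $\Lambda$ we have $\delta=0$. By the oscillation theorem [15], the lower member of the doublet of $K$ then has $(-1)^{M-n}=(-1)^m$.

Suppose that $\eta$ is below a small constant. The estimate of Sec. III applies to $K+tK_1$ for all $0\le t\le1$, so at integer $\Lambda$ the two levels do not meet as $t$ varies. Their order is therefore the same for $H$ as for $K$. When the field changes $\Lambda$ by one, $n$ changes by one and this order is reversed. The even and odd levels of $H$ are continuous in the field, so they must cross.

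Thus $\Delta E_m$ *vanishes exactly at least once between any two consecutive integer values of $\Lambda$*. By Eqs. (25) and (30), every zero satisfies

$$
|\cos\pi\Lambda|\le C\eta .
$$

The ground and excited doublets are all quenched at the magnetization steps of $H_0$, to accuracy $O(\eta)$. By Eq. (13) the period is $\Delta h=I^{-1}[1+o(1)]$.

For two sublattices put $s=S_1-S_2\ge0$. In the planar case at $h\ll JS$, Eq. (4) gives

$$
\Delta h=\frac{2k_\perp\left[J(S_1^2+S_2^2)+2k_\perp S_1S_2\right]}{Js^2+4k_\perp S_1S_2}\tag{31}
$$

for any ratios $k_\perp/J$ and $S_2/S_1$.

For $k_\perp\ll J$ and $s\ll S_1$ this reduces to $1/(I_f+I_a)$. Here $I_f=s^2/(4k_\perp S_1^2)$ and $I_a=1/J$ are the ferromagnetic and antiferromagnetic moments of inertia. Reference [8] gives the period $1/I_f$, which diverges as $s\to0$, whereas Eq. (31) tends to $J+k_\perp$. The contribution of $I_a$ is present in Ref. [9], and our result confirms that it must be kept.

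## V. Quantum phase interference for an oblique field

For $b\ne0$ the two paths have unequal weights. By Eq. (28), the ratio of the minimum to the maximum of the oscillation tends to

$$
\tanh(\pi|b|B/2)
$$

for every doublet. If $|b|B$ is bounded away from zero, the splitting has no zeros once $B$ is large and $\eta$ is small. In the planar case $b\propto h\sin\alpha$, so tilting the field suppresses the oscillation, as found in Refs. [8,9].

The canted case behaves differently. For two sublattices it covers the fields $s<\ell<S_0$, where $\ell=h/J$. The two spins and their sum form a triangle, so that

$$
R_1=R_2=R=\frac{\sqrt{(S_0^2-\ell^2)(\ell^2-s^2)}}{2\ell},\qquad \mu_1^*-\mu_2^*=\frac{S_0s}{\ell}.
$$

The levels of $H_0$ are $\varepsilon_M=\frac J2M(M+1)-hM$ up to a constant. Equations (4), (6) and (7) then give

$$
I=\frac1J,\qquad\Lambda=S_0+\frac12-\frac hJ,\qquad B=4R\sqrt{\frac{k_\alpha}{J}},\tag{32}
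$$

$$
bB=\frac{(k_\perp-k_\parallel)\,S_0\,s}{\ell\sqrt{Jk_\alpha}}\,\sin2\alpha .\tag{33}
$$

With these values, Eq. (28) gives the splitting explicitly at any angle for which $|b|\le b_0$. The phase $\Lambda$ agrees with that found in Ref. [6] for a uniaxial ring with a small excess spin.

Three consequences follow.

1. The period is $J$ at every angle. It does not grow as $1/\cos\alpha$.
2. The asymmetry vanishes at both $\alpha=0$ and $\alpha=\pi/2$. The oscillation fades as the field leaves the hard axis and returns on the medium axis, with exact zeros by Sec. IV. This extends the medium-axis oscillation of compensated particles [7] to any noncompensation and to excited states.
3. The fading is caused by the excess spin. For $s=0$ the full oscillation is present at every angle. For $Bs/\ell\gg1$ it is confined to angles of order $\ell/(Bs)$ about the two axes.

## VI. Conclusion

We have derived the tunnel splitting at excited states of a biaxial ferrimagnetic cluster from its spin Hamiltonian, with a bound on the relative error of the reduction to a rotor. The splitting is quenched exactly on the principal axes, its period is the inverse susceptibility, and in the canted phase its angular dependence follows Eq. (33). A ferrimagnetic ring rotated in a strong field should therefore oscillate near both the hard and the medium axis.

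The results are asymptotic, and the constants in the bounds have not been evaluated. They do not cover $B\gtrsim\sqrt S$, levels at the barrier top, the edges of the canted phase, or the crossover between the planar and canted cases.
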